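\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title[Bounded generation]{A short proof of bounded generation in quotients
of rings of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Salehi-Golsefidy's bounded
generation conjecture over $\cO/\fa$, first proved by Tang and Zhang. The
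proof combines the elimination argument of Edgar and Miller with a linearity
test, and uses no sum-product theorem and no information about subrings.
\end{abstract}
\maketitle

\section{Introduction}

Bourgain, Katz and Tao \cite{BKT04} showed, in the course of proving their
sum-product theorem, that a set $A\subset\mathbb F_p$ with $|A|>p^\delta$
produces all of $\mathbb F_p$ after a number of additions, subtractions and
multiplications that depends only on $\delta$. This property is called bounded
generation.

In a ring with many ideals, a large set may lie in a proper ideal or have a
very small image in some quotient, so one can only hope to generate a large
piece of the ring at a suitable scale. Results of this kind were obtained by
Bourgain \cite{Bou08} for $\Z/q\Z$, and by Bourgain and Gamburd \cite{BG09} and
Salehi-Golsefidy \cite{SG20} for $\cO/\cP^n$, where $\cO$ is the ring of
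integers of a number field and $\cP$ is a prime ideal. With super approximation
in view, Salehi-Golsefidy proposed the following statement for arbitrary ideals.
We give it in the form used in \cite{TZ23a}.

\begin{conj}[Conjecture 6, \cite{SG20}]\label{BGC}
For every $0<\delta<1$ and $d\in\Z_+$ there are $\epsilon>0$ and
$C_1,C_2,C_3,N_0\in\Z_+$ with the following property. Let $\cO$ be the ring of
integers of a number field of degree at most $d$, let $\fa$ be an ideal with
$N(\fa)\ge N_0$, and let $A\subset\cO$ satisfy
$|\pi_\fa(A)|\ge N(\fa)^\delta$. Then some ideal $\fa'\supset\fa^{C_1}$ and some
$a\in\cO$ satisfy
\[
\pi_{\fa'}(\Z a)\subset
\pi_{\fa'}\Big(\sum_{C_3}A^{C_2}-\sum_{C_3}A^{C_2}\Big),
\qquad |\pi_{\fa'}(\Z a)|\ge N(\fa)^\epsilon .
\]
\end{conj}

\noindent Throughout, ideals are nonzero, $\pi_\fa$ is reduction modulo $\fa$,
and $N(\fa)=|\cO/\fa|$. We write $X^m$ for the set of products, and $\sum_mX$
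for the set of sums, of exactly $m$ elements of $X$, repetitions allowed.

Tang and Zhang settled the conjecture in \cite{TZ23a}, and used it in
\cite{TZ23b} to prove super approximation for
$\mathrm{SL}_2\times\mathrm{SL}_2$ and $\mathrm{ASL}_2$. The purpose of this
paper is to give a simpler proof of their theorem.

\begin{theorem}[Tang--Zhang]\label{mainthm}
Conjecture \ref{BGC} holds.
\end{theorem}

Our proof also shows that $C_1,C_2,C_3$ can be taken independent of $d$; for
instance $C_1=C_2=2^{\lceil 12/\delta\rceil}$ is admissible (Remark
\ref{uniform}).

The proof in \cite{TZ23a} has three stages. A sum-product theorem over
$\cO/\cP^n$ is derived from the sum-product theorems of \cite{BKT04,SG20} and
the description of subrings in \cite{SG20}. It is converted into a character
sum estimate by means of the Balog--Szemer\'edi--Gowers theorem. The local
estimates are then glued by an entropy argument. We use none of these stages,
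and accordingly we do not recover the character sum estimate. Our only outside
inputs are the basic arithmetic of ideals, Fourier analysis on a finite abelian
group, and the divisor bound.

Here is a sketch of the argument. After rescaling $A$ to a non-concentrated set
$B$, a random choice of boundedly many $\xi_i\in\cO$ gives
\[
\xi_1B+\dots+\xi_kB+\fq=\cO
\]
for a large divisor $\fq$ of $\fa$. We may thus write each integer $x$ as
$\xi_1f_1(x)+\dots+\xi_kf_k(x)$ modulo $\fq$, with $f_i(x)\in B$. If
$f=(f_1,\dots,f_k)$ is far from additive, then some vector
$f(x+y)-f(x)-f(y)$ is a nontrivial linear relation among the $\xi_i$ with
coefficients in $B-B-B$. We use it to eliminate one $\xi_i$, and induct on $k$.
If $f$ is nearly additive, then it is close to a homomorphism. In that case $B$
already contains a dense part of a long progression, and a sum-product set of
this part contains the progression we want. Subrings need no separate
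treatment: when a subring obstructs the elimination, we are in the second case.

Several ideas are borrowed. The scheme of finding a linear surjection and
lowering its rank is due to Edgar and Miller \cite{EM03}. It was adapted to
finite fields in \cite[\S4]{BKT04}, which is the closest model for our proof.
The linearity test is that of Blum, Luby and Rubinfeld \cite{BLR93}; a related
dichotomy appears in \cite[Corollary 6.9]{Bou08}. Tang and Zhang
\cite[\S2.1]{TZ23b}, in a gluing argument for groups, apply such a dichotomy to
a section one prime at a time and then select many primes by averaging, as we do
in Section \ref{sec:proof}. The lemmas of Section \ref{sec:prelim} are variants
of standard arguments; compare the appendix of \cite{TZ23a}. What this paper
adds is the observation that these elementary tools prove the whole theorem,
provided that the induction keeps track of a cyclic subgroup instead of the full
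ring.

\section{Non-concentration Preliminaries}\label{sec:prelim}

In this section we prove a rescaling lemma and a covering lemma. Each is used
twice, at the start of the argument and at its end.

For a nonempty subset $X$ of a commutative ring, put
\[
T(X)=\sum_{24}X^2-\sum_{24}X^2 ,
\]
and let $T^k$ be the $k$-th iterate of $T$. Then $T^k(X)$ is the set of values
on $X$ of a fixed homogeneous integer polynomial of degree $2^k$. So $T^k$
preserves inclusions, commutes with reduction modulo an ideal, and satisfies
$T^k(uX)=u^{2^k}T^k(X)$. Also $T(\Z)=\Z$, and $T(X)$ contains
$\sum_sX^2-\sum_sX^2$ for $s\le24$. Expanding products shows that $T$ maps
$\sum_sY-\sum_sY$ into $\sum_{96s^2}Y^2-\sum_{96s^2}Y^2$. By induction,
\begin{equation}\label{expand}
T^k(A-A)\subset\sum_{C}A^{2^k}-\sum_{C}A^{2^k},\qquad C=96^{2^k-1}.
\end{equation}

Call a nonempty set $B\subset\cO$ \emph{$\gamma$-spread modulo $\fq$} if
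\[
|\pi_\fq(B\cap(x+\fb))|\le N(\fb)^{-\gamma}\,|\pi_\fq(B)|
\qquad\text{for all }\fb\mid\fq\text{ and }x\in\cO .
\]
We write $v_\cP$ for the valuation at a prime ideal $\cP$.

\begin{lemma}\label{rescale}
Let $A\subset\cO$ be nonempty, let $\fa$ be an ideal and let $0<\gamma<1$. There
is a factorization $\fa=\fc\fq$ with
\begin{equation}\label{size}
N(\fc)^\gamma N(\fq)\ge|\pi_\fa(A)|
\end{equation}
such that, whenever $t\in\cO$ satisfies $v_\cP(t)=v_\cP(\fc)$ for all
$\cP\mid\fa$, there is a set $B\subset\cO$ that is $\gamma$-spread modulo $\fq$
and satisfies $tB\subset A-A+\fa$.
\end{lemma}

\begin{proof}
Choose $\fc\mid\fa$ and $a_0\in A$ to maximize
$N(\fc)^\gamma|\pi_\fa(A\cap(a_0+\fc))|$, and write $\fa=\fc\fq$. Elements $t$
as in the statement exist by the Chinese remainder theorem. Given one, put
\[
B=\{x\in\cO: a_0+tx\in A+\fa\}.
\]
Since $t\in\fc$, and $tx\in\fa$ exactly when $x\in\fq$, the map
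$x\mapsto a_0+tx$ induces a bijection from $\cO/\fq$ to $\pi_\fa(a_0+\fc)$.
Hence the maximum equals $N(\fc)^\gamma|\pi_\fq(B)|$. For $\fb\mid\fq$ this map
sends each coset of $\fb$ into a coset of $\fc\fb$, so maximality gives
\[
N(\fc\fb)^\gamma|\pi_\fq(B\cap(x+\fb))|\le N(\fc)^\gamma|\pi_\fq(B)| .
\]
Thus $B$ is $\gamma$-spread. Comparison with the unit ideal gives
$|\pi_\fa(A)|\le N(\fc)^\gamma|\pi_\fq(B)|$, which implies \eqref{size}.
\end{proof}

\begin{lemma}\label{cover}
Let $B$ be $\alpha$-spread and $B'$ be $\beta$-spread modulo $\fq$, and suppose
that $k\in\Z_+$ satisfies
\begin{equation}\label{zeta}
\sum_{\fb\mid\fq}N(\fb)^{1-k(\alpha+\beta-1)/2}<2 .
\end{equation}
Then $\xi_1B+\dots+\xi_kB+\fq=\cO$ for some $\xi_1,\dots,\xi_k\in B'$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform probability measure on $\pi_\fq(B)$. For an additive
character $\chi$ of $\cO/\fq$, write $\hat\mu(\chi)=\sum_x\mu(x)\chi(x)$ and
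$(\xi\chi)(x)=\chi(\xi x)$. The conductor of $\chi$ is the ideal
$\fb=\{\xi\in\cO:\xi\chi=1\}$. It divides $\fq$, and equals $\cO$ only when
$\chi=1$. The map $\xi\mapsto\xi\chi$ is an injection, hence a bijection, from
$\cO/\fb$ to its dual group. In particular $\chi$ lies in this dual group, so at
most $N(\fb)$ characters have conductor $\fb$.

If $\xi$ is uniform in $\pi_\fq(B')$, the hypotheses and Parseval's identity on
$\cO/\fb$ give
\[
\mathbb E|\hat\mu(\xi\chi)|^2
\le N(\fb)^{-\beta}\sum_{\psi\in\widehat{\cO/\fb}}|\hat\mu(\psi)|^2
=N(\fb)^{1-\beta}\sum_{x\in\cO/\fb}\mu(x+\fb)^2
\le N(\fb)^{1-\alpha-\beta}.
\]
Take independent copies $\xi_1,\dots,\xi_k$ of $\xi$. By Cauchy--Schwarz and
\eqref{zeta},
\[
\mathbb E\sum_{\chi\ne1}\prod_{i=1}^k|\hat\mu(\xi_i\chi)|
\le\sum_{\fb\mid\fq,\ \fb\ne\cO}N(\fb)^{1-k(\alpha+\beta-1)/2}<1 .
\]
Fix $\xi_1,\dots,\xi_k$ for which the sum over $\chi\neq1$ is less than $1$. If
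$x_1,\dots,x_k$ are independent with law $\mu$, then $\sum_i\xi_ix_i$ takes any
given value $z\in\cO/\fq$ with probability
$N(\fq)^{-1}\sum_\chi\overline{\chi(z)}\prod_i\hat\mu(\xi_i\chi)>0$.
\end{proof}

\begin{corollary}\label{dense}
Suppose that $S\subset\Z$ meets at least $\sigma q$ residue classes modulo
$q\in\Z_+$, where $\sigma>0$. Then there is a positive integer
$r\le\sigma^{-4}$ such that $r^{2^k}\Z\subset T^k(S)+q\Z$ for all $k\ge1$.
\end{corollary}

\begin{proof}
Lemma \ref{rescale}, with $\cO=\Z$ and $\gamma=3/4$, gives a factorization
$q=rq'$ with $r^{3/4}q'\ge\sigma q$, that is, $r\le\sigma^{-4}$. Taking $t=r$,
we get a set $B$ that is $\frac34$-spread modulo $q'$ and satisfies
$rB\subset S-S+q\Z$. Since $\sum_{n\ge1}n^{-2}<2$, Lemma \ref{cover} applies
with $B'=B$ and twelve summands, so $\Z=\sum_{12}B^2+q'\Z$. Multiplying by
$r^2$, we obtain
\[
r^2\Z\subset\sum_{12}(S-S)^2+q\Z\subset T(S)+q\Z .
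\]
Now apply $T^{k-1}$ in $\Z/q\Z$.
\end{proof}

\section{Reduction of Theorem \ref{mainthm}}

In this section we deduce Theorem \ref{mainthm} from the following statement,
which is formulated for induction on $k$. Put $\theta_0=1$ and
$\theta_k=\theta_{k-1}/(2^k+2)$ for $k\geq1$.

\begin{theorem}\label{elim}
For all integers $k\ge0$ and $d\ge1$ there are $\tau_k,\kappa_k>0$, depending
only on $k$ and $d$, with the following property. Let $\cO$ be the ring of
integers of a number field of degree at most $d$, and let
$\fq=\prod\cP^{n_\cP}$ be a proper ideal. Suppose that $B\subset\cO$ and
$c,\xi_1,\dots,\xi_k\in\cO$ satisfy
\begin{gather}
\Z c\subset\xi_1B+\dots+\xi_kB+\fq,\label{H1}\\
v_\cP(c)<\theta_kn_\cP\quad\text{for all }\cP\mid\fq.\label{H2}
\end{gather}
Then there are $\fb\mid\fq$ and $e\in\cO$ with
\[
\Z e\subset T^k(B)+\fb,\qquad|\pi_\fb(\Z e)|\ge\kappa_kN(\fq)^{\tau_k}.
\]
\end{theorem}

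\begin{proof}[Proof of Theorem \ref{mainthm}, assuming Theorem \ref{elim}]
Apply Lemma \ref{rescale} with $\gamma=\delta/2$ to obtain $\fa=\fc\fq$, $t$ and
$B$. By \eqref{size}, $N(\fq)\ge N(\fa)^{\delta/2}>1$.

At most $d$ prime ideals lie over each rational prime, so the Euler product
gives $\sum_\fb N(\fb)^{-s}\le\zeta(s)^d$ for $s>1$. Fix an integer
$k=k(\delta,d)>8/\delta$ with $\zeta(k\delta/4-1)^d<2$. Lemma \ref{cover},
applied to $B$ and the $1$-spread set $B'=\cO$, gives \eqref{H1} with $c=1$.
Condition \eqref{H2} is then trivial. Let $\fb$ and $e$ be given by Theorem
\ref{elim}, and set
\[
M=2^k,\qquad \fa'=\fc^M\fb\supset\fa^M,\qquad a=t^Me .
\]

Each element of $tB$ lies in $\fc$ and is congruent modulo $\fc\fq$ to an
element of $A-A$, which therefore also lies in $\fc$. Changing one factor in a
product of $M$ elements of $\fc$ by an element of $\fc\fq$ changes the product
by an element of $\fc^M\fq$. Since $T^k$ is homogeneous of degree $M$, it
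follows that $T^k(tB)\subset T^k(A-A)+\fc^M\fq$. Hence
\[
\Z a\subset T^k(tB)+t^M\fb\subset T^k(A-A)+\fa' .
\]
By \eqref{expand} this is the required inclusion, with $C_1=C_2=M$ and
$C_3=96^{M-1}$.

Finally, $v_\cP(t)=v_\cP(\fc)$ for all $\cP\mid\fa$, so $za\in\fa'$ if and only
if $ze\in\fb$. Therefore
\[
|\pi_{\fa'}(\Z a)|=|\pi_\fb(\Z e)|\ge\kappa_kN(\fa)^{\delta\tau_k/2}
\ge N(\fa)^{\delta\tau_k/4}
\]
once $N_0$ is large in terms of $\delta$ and $d$.
\end{proof}

\begin{remark}\label{uniform}
One can take $k=\lceil12/\delta\rceil$ for every $d$. Write
$\fa=\fa_1\cdots\fa_d$ with pairwise coprime factors, each having at most one
prime divisor over each rational prime. As
$|\pi_\fa(A)|\le\prod_i|\pi_{\fa_i}(A)|$, some $i$ satisfies
$|\pi_{\fa_i}(A)|\ge N(\fa_i)^{\delta/2}N(\fa)^{\delta/(2d)}$. Run the proof
above with $\fa_i$ in place of $\fa$. Then $N(\fq)\ge N(\fa)^{\delta/(2d)}$, and
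the divisors of $\fq$ have distinct norms, so the sum in \eqref{zeta} is at most
$\zeta(2)<2$. Now only $\epsilon$ and $N_0$ depend on $d$.
\end{remark}

\section{Proof of Theorem \ref{elim}}\label{sec:proof}

We argue by induction on $k$. For $k=0$ the statement is vacuous, since
\eqref{H1} says that $c\in\fq$ and \eqref{H2} forbids this. We may take
$\tau_0=\kappa_0=1$.

Let $k\ge1$. Write $M=2^k$, $\theta=\theta_k$ and $q=N(\fq)$. For $\cP\mid\fq$
put
\[
m_\cP=\lceil(M+1)\theta n_\cP\rceil,\qquad\text{so that}\qquad
v_\cP(c)<\theta n_\cP<m_\cP\le n_\cP .
\]
For a set $J$ of prime divisors of $\fq$, put
$\fq_J=\prod_{\cP\in J}\cP^{n_\cP}$.

Let $G=\Z/q\Z$. Since $q\in\fq$, elements of $G$ can be multiplied with residue
classes modulo any divisor of $\fq$. By \eqref{H1} there are maps
$f_1,\dots,f_k:G\to B$ such that, in vector notation,
\begin{equation}\label{section}
\xi\cdot f(x)\equiv xc\pmod\fq\qquad(x\in G).
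\end{equation}
The vector $\Delta(x,y)=f(x+y)-f(x)-f(y)$ has entries in $B-B-B$, and
\begin{equation}\label{relation}
\xi\cdot\Delta(x,y)\equiv0\pmod\fq .
\end{equation}
All probabilities below refer to a uniformly random pair $(x,y)\in G\times G$.

\subsection{Selection of primes}
We attach to each $\cP\mid\fq$ a type, an index $i\in\{1,\dots,k\}$, and an
event $E_\cP$ of probability at least $1/(6k)$.

Call $\cP$ \emph{nonlinear} if $\Delta(x,y)\not\equiv0\pmod{\cP^{m_\cP}}$ with
probability at least $1/6$. Then there is an index $i$ for which the event
\begin{equation}\label{nonlinear}
E_\cP:\qquad\Delta_i(x,y)\not\equiv0\pmod{\cP^{m_\cP}}
\end{equation}
has probability at least $1/(6k)$.

Otherwise call $\cP$ \emph{linear}. Since $G$ is cyclic, Lemma \ref{BLR} gives
a vector $w=(w_1,\dots,w_k)$ over $\cO$ such that
$f(x)\equiv xw\pmod{\cP^{m_\cP}}$ for more than $3/4$ of all $x\in G$. By
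\eqref{section}, these $x$ satisfy $x(\xi\cdot w-c)\equiv0\pmod{\cP^{m_\cP}}$.
The solutions of this congruence form a subgroup of $G$, which must then be all
of $G$. So $\xi\cdot w\equiv c\pmod{\cP^{m_\cP}}$, and hence
$v_\cP(\xi\cdot w)=v_\cP(c)$. As $\xi$ has integral entries, some entry
$u_\cP=w_i$ satisfies $v_\cP(u_\cP)\le v_\cP(c)<\theta n_\cP$. For this index
$i$, the event
\begin{equation}\label{linear}
E_\cP:\qquad f_i(x)\equiv xu_\cP\pmod{\cP^{m_\cP}}
\end{equation}
has probability greater than $3/4$.

Type and index divide the primes into at most $2k$ classes, so some class $I$ has
$N(\fq_I)\ge q^{1/(2k)}$. After renumbering the coordinates we may assume that
its index is $k$. Let $J(x,y)$ be the set of $\cP\in I$ for which $E_\cP$
occurs. The random variable $\log N(\fq_{J(x,y)})/\log N(\fq_I)$ lies in $[0,1]$
and has mean at least $1/(6k)$. It is therefore at least $1/(12k)$ with
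probability at least $1/(12k)$. If $\fq$ has $\omega$ prime divisors, then
$J(x,y)$ takes at most $2^\omega$ values. So there is a fixed set $J\subset I$
with
\begin{equation}\label{select}
N(\fq_J)\ge q^{1/(24k^2)}>1,\qquad
\sigma:=\mathbb P\Big(\bigcap_{\cP\in J}E_\cP\Big)\ge\frac{2^{-\omega}}{12k}.
\end{equation}

\subsection{The case of nonlinear primes}
Suppose that the primes in $J$ are nonlinear. Fix a pair $(x,y)$ in
$\bigcap_{\cP\in J}E_\cP$, and put $b=\Delta(x,y)$ and $c'=b_kc$. For
$\cP\in J$, \eqref{nonlinear} gives $v_\cP(b_k)\le m_\cP-1<(M+1)\theta n_\cP$.
Thus
\[
v_\cP(c')<(M+2)\theta n_\cP=\theta_{k-1}n_\cP .
\]
By \eqref{section} and \eqref{relation}, every $z\in G$ satisfies
\[
zc'\equiv b_k\,(\xi\cdot f(z))-f_k(z)\,(\xi\cdot b)
=\sum_{i=1}^{k-1}\xi_i\big(b_kf_i(z)-b_if_k(z)\big)\pmod\fq .
\]
Each coefficient $b_kf_i(z)-b_if_k(z)$ lies in
$\sum_3B^2-\sum_3B^2\subset T(B)$. So \eqref{H1} and \eqref{H2} hold with
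$(k-1,\fq_J,T(B),c')$ in place of $(k,\fq,B,c)$. The induction hypothesis gives
$\fb\mid\fq_J$ and $e\in\cO$ with $\Z e\subset T^k(B)+\fb$ and
\begin{equation}\label{bound1}
|\pi_\fb(\Z e)|\ge\kappa_{k-1}\,q^{\tau_{k-1}/(24k^2)}.
\end{equation}

\subsection{The case of linear primes}
Suppose that the primes in $J$ are linear. Put
$\fb=\prod_{\cP\in J}\cP^{m_\cP}$, and choose $u\in\cO$ with
$u\equiv u_\cP\pmod{\cP^{m_\cP}}$ for all $\cP\in J$. Then
$v_\cP(u)<\theta n_\cP$ for these primes. By \eqref{linear} and \eqref{select},
the set
\[
S=\{x\in\Z: xu\in B+\fb\}
\]
meets at least $\sigma q$ residue classes modulo $q$. Take $r\le\sigma^{-4}$
from Corollary \ref{dense}, and put $e=(ru)^M$. Since $q\in\fb$,
\[
\Z e\subset u^MT^k(S)+\fb=T^k(uS)+\fb\subset T^k(B)+\fb .
\]

It remains to estimate $h=|\pi_\fb(\Z e)|$. We have $hr^Mu^M\in\fb$, so
\[
v_\cP(hr^M)\ge m_\cP-Mv_\cP(u)>\theta n_\cP\qquad(\cP\in J).
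\]
As $hr^M$ is a positive integer, taking norms gives
\[
(hr^M)^d\ge N(\fq_J)^\theta\ge q^{\theta/(24k^2)}.
\]
On the other hand, $r^M\le(12k\,2^\omega)^{4M}$. Every prime divisor of $\fq$
lies over a prime divisor of $q$, so $2^\omega\le D(q)^d$, where $D(q)$ is the
number of positive divisors of $q$. The divisor bound, $D(q)\ll_\eta q^\eta$ for
every $\eta>0$, now gives $r^M\ll_{k,d}q^{\theta/(48k^2d)}$. Hence
\begin{equation}\label{bound2}
|\pi_\fb(\Z e)|=h\gg_{k,d}q^{\theta/(48k^2d)}.
\end{equation}

By \eqref{bound1} and \eqref{bound2}, the conclusion holds in both cases with
\[
\tau_k=\frac1{24k^2}\min\Big\{\tau_{k-1},\frac{\theta_k}{2d}\Big\}
\]
and a suitable $\kappa_k>0$. This proves Theorem \ref{elim}, and with it Theorem
\ref{mainthm}.\qed

\appendix
\section{An Elementary Lemma}

For completeness we include the linearity test of \cite{BLR93}, with the usual
proof by majority vote, which is attributed to Coppersmith.

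\begin{lemma}\label{BLR}
Let $G$ and $H$ be abelian groups with $G$ finite, and let $f:G\to H$ be a map.
Suppose that $f(x+y)\ne f(x)+f(y)$ for fewer than $|G|^2/6$ pairs $(x,y)$. Then
$f$ agrees with a homomorphism $g:G\to H$ at more than $\frac34|G|$ points.
\end{lemma}

\begin{proof}
Call such pairs bad, and put $\partial_x(y)=f(x+y)-f(y)$. Fix $x$. If neither
$(x+y,z)$ nor $(x+z,y)$ is bad, then
\[
f(x+y)+f(z)=f(x+y+z)=f(x+z)+f(y),
\]
so $\partial_x(y)=\partial_x(z)$. This holds for more than $2/3$ of all pairs
$(y,z)$. Averaging over $z$, we find $g(x)\in H$ such that
$\partial_x(y)=g(x)$ for more than $2/3$ of all $y$.

Given $x$ and $x'$, there is therefore a single $y$ with
\[
\partial_{x+x'}(y)=g(x+x'),\qquad \partial_x(x'+y)=g(x),\qquad
\partial_{x'}(y)=g(x').
\]
Since $\partial_{x+x'}(y)=\partial_x(x'+y)+\partial_{x'}(y)$, the map $g$ is a
homomorphism. If $f(x)\ne g(x)$, then $(x,y)$ is bad for more than $2/3$ of all
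$y$. So the proportion of such $x$ is less than $\frac32\cdot\frac16=\frac14$.
\end{proof}

\end{document}
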